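\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mb}{\mathcal B}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mj}{\mathcal J}
\newcommand{\mv}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dw}{\mathrm d_2}

\begin{document}

\title{Relaxation to the fractional porous medium equation\\ from Riesz particles with stretched-exponentially small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the fractional porous medium equation from $N$ damped particles with repulsive Coulomb or Riesz interaction. The derivation holds along subsequences, for all times and all initial data of bounded energy, and assumes no regularity of the limit. The only randomness needed is a noise of temperature $\exp(-N^\kappa)$, with $\kappa>0$ small and explicit. For interaction exponents $\alpha\ge1$, the statement is false when $\kappa$ is large. The proof combines a virial estimate built from optimal transport with a bound on the time that a many-body system can spend near saddle points.
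\end{abstract}

\section{Introduction}

\subsection{The systems}

This paper concerns the joint mean-field and high-friction limit of the particle system
\begin{equation}\label{eq:P}
dx_i=v_i\,dt,\qquad \e\,dv_i=-v_i\,dt-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j)\,dt+\sqrt{2\theta}\,dB_i,\qquad K(x)=\frac1{\alpha|x|^\alpha}.
\end{equation}
Here $x_1,\dots,x_N\in\R^d$, the $B_i$ are independent Brownian motions, $\e=\e_N\ge0$ is the inertia, and $\theta=\theta_N$ is the temperature. When $\e=0$, the system is read as a first-order equation for the $x_i$. Throughout, $\alpha>0$ and $d-2\le\alpha<d$. The endpoint $\alpha=d-2$ is the Coulomb interaction.

For $\theta=0$, fixed $\e>0$ and monokinetic data, the mean-field description of \eqref{eq:P} is the pressureless damped Euler--Riesz system \cite{Ser20,CC21}. Choi and Jeong \cite{CJ} showed that, as $\e\to0$, this system relaxes to the fractional porous medium equation of Caffarelli and V\'azquez \cite{CV},
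\begin{equation}\label{eq:F}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \rho u=-\rho\,\nabla K\star\rho ,
\end{equation}
as long as the limit velocity $u$ is Lipschitz. See also \cite{ACC}.

The known derivations of \eqref{eq:F} from particles have a similar restriction. The modulated energy method \cite{Due16,Ser20,NRS,CC21} compares the particles with a solution whose velocity is Lipschitz. It also needs well-prepared data, for which the initial energies converge. The regularity requirement has recently been lowered to scaling-critical spaces \cite{HRS,JQWZ}. The best result we know of \cite{JQWZ} covers bounded densities in the Coulomb case, and densities in $B^{\alpha+2-d}_{\infty,\infty}$ when $\alpha>d-2$. The multiscale method of \cite{NS} also compares with a smooth solution. However, solutions of \eqref{eq:F} have free boundaries. Even the Barenblatt profile $(1-|x|^2)_+^{(\alpha+2-d)/2}$ of \cite{BIK} has only half of the required smoothness. At zero limiting temperature, results without a regularity assumption are known in dimension one \cite{BO} and for the logarithmic kernel \cite{Sch}. At a fixed positive temperature the limit equation is parabolic, and convergence holds for all times on the torus \cite{CRS}.

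Our aim is to remove the assumptions on the limit and on the preparation of the data, in every dimension. For $\alpha\ge1$ this is impossible for the noiseless dynamics, since the particles can stay on invariant sheets that store energy at small scales. We prove that a noise far below every power of $1/N$ destroys all such structures.

\subsection{Methodology}

As in \cite{Sch}, we pass to the limit in the weak formulation, where the force appears through
\[
\mb(\mu,\phi):=\frac12\iint_{x\ne y}\frac{(\phi(x)-\phi(y))\cdot(x-y)}{|x-y|^{\alpha+2}}\,d\mu(x)\,d\mu(y).
\]
For $\alpha>0$ the integrand is as singular as the energy itself. The problem is therefore to show that energy does not concentrate on the diagonal. Set $k:=\lfloor\alpha\rfloor+1\le d$. Roughly speaking, we call a particle \emph{flat} if its neighbors lie close to a $(k-1)$-dimensional plane through it.

\medskip
\noindent\textbf{Virial estimate.} We test the equation with the optimal transport maps from the $k$-dimensional projections of the empirical measure to those of a fixed density. These maps are monotone, so every pair of particles contributes with the same sign. An induction on scales then shows that only flat particles can carry a concentration of energy. The use of a Brenier map as a multiplier goes back to Serre's compensated integrability \cite{Serre}.

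\medskip
\noindent\textbf{Instability estimate.} A flat particle with close neighbors is strongly unstable in the normal direction. Near a single saddle point, one proves escape by coupling two trajectories \cite{Jin}. That argument fails here. At any moment some particles move fast, and through the long-range force they could act as a feedback control that stabilizes the others. We show that such a control has limited capacity. Each particle is sampled at a rate adapted to its motion. A weighted energy identity shows that the samples determine the noise in all unstable directions to very high precision. Counting the possible samples then bounds the number of unstable directions by the number of samples. The identity is a form of logarithmic convexity \cite{AN}, and the sampling is in the spirit of determining nodes \cite{FT}.

\medskip
\noindent\textbf{Notation.} For $X=(x_1,\dots,x_N)$ with distinct points, write $x_{ij}=x_i-x_j$ and
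\[
a_i=\min_{j\ne i}|x_{ij}|,\qquad \mu_X=\frac1N\sum_i\delta_{x_i},\qquad H(X)=\frac1{2N}\sum_{i\ne j}K(x_{ij}).
\]
We set $\mu_N(t)=\mu_{X(t)}$ and $E(\rho)=\frac12\iint K(x-y)\,d\rho\,d\rho$, with $K(0)=\infty$. The space $\mathcal P$ of probability measures on $\R^d$ carries the bounded Lipschitz distance, and $\dw$ is the Wasserstein distance of order $2$. The eigenvalues of a symmetric matrix are $\lambda_1\ge\lambda_2\ge\cdots$. Constants $C,c>0$ do not depend on $N$, which is always large. We write $N^{O(1)}$ for a quantity bounded by a power of $N$ whose exponent depends only on $\alpha$ and $d$. Finally,
\[
\ell:=N^{-1/\alpha},\qquad L:=\log(1/\theta),\qquad \delta:=\frac1\alpha-\frac1k>0 .
\]

\subsection{Main result}

A pair $(\rho,u)$ is a \emph{finite-energy solution} of \eqref{eq:F} if the following hold:
\begin{itemize}
\item $\rho\in C([0,\infty);\mathcal P)$ has bounded energy and locally bounded second moment, and $u\in L^2(d\rho_t\,dt)$;
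\item the continuity equation holds in the sense of distributions;
\item $\iint\phi\cdot u\,d\rho_t\,dt=\int\mb(\rho_t,\phi_t)\,dt$ for all smooth compactly supported vector fields $\phi$.
\end{itemize}

\begin{theorem}\label{thm:main}
There is $A=A(\alpha,d)$ with the following property. Let $0<\kappa<\delta/2$, and suppose that
\begin{equation}\label{as1}
\exp(-N^\kappa)\le\theta_N\le N^{-A},\qquad 0\le\e_N\le N^{-1-4/\alpha}.
\end{equation}
Let the initial positions $X_0$ and velocities $V_0$ be deterministic. Assume that, for some $\rho_0\in\mathcal P$ with finite second moment,
\begin{equation}\label{as2}
\dw(\mu_N(0),\rho_0)\to0,\qquad \sup_N e_N<\infty,\qquad\text{where } e_N:=\frac1N\Big(H(X_0)+\frac\e2|V_0|^2\Big).
\end{equation}
Then the following statements hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item General data: every subsequence has a further subsequence along which, for all $T>0$,
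\[
\mu_N\to\rho\ \text{ in }C([0,T];\mathcal P),\qquad \frac1NH(X(\cdot))\to E(\rho_\cdot)\ \text{ in }L^1(0,T),
\]
where $(\rho,u)$ is a finite-energy solution of \eqref{eq:F} with datum $\rho_0$. For almost every $s$ and all $t\ge s$,
\begin{equation}\label{EI}
E(\rho_t)+\int_s^t\!\int|u|^2\,d\rho\,dt'\le E(\rho_s).
\end{equation}
This also holds for $s=0$ if either $e_N\to E(\rho_0)$ or $\rho_0$ has a density bounded by $C(1+|x|)^{-d}$.
\item Regular limit: suppose that one of the last two conditions holds, and that \eqref{eq:F} has a classical solution $\bar\rho\in C^1([0,T];L^1\cap C_b^2)$ with datum $\rho_0$. Then the whole sequence $\mu_N$ converges to $\bar\rho$ in $C([0,T];\mathcal P)$.
\end{enumerate}
\end{theorem}

The lower bound on $\theta_N$ has the right form: only the value of $\kappa$ can be improved.

\begin{theorem}\label{thm:sharp}
Let $\alpha\ge1$, $\e_N=0$ and $0\le\theta_N\le\exp(-N^{3+4/\alpha})$. Along a sequence of values of $N$, there are data satisfying \eqref{as2} for which, almost surely, $\mu_N$ has limit points and none of them is a finite-energy solution of \eqref{eq:F}. If $\alpha\ge d-1$, then $\rho_0$ is bounded and compactly supported.
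\end{theorem}

\subsection{Remarks}

\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item By conditioning, Theorem \ref{thm:main} applies to random data independent of the noise. For instance, one may take $V_0=0$ and sample the positions independently from any $\rho_0$ with finite energy and second moment. The strong law for $U$-statistics then gives $e_N\to E(\rho_0)$.
\item For $K(x)=1/|x|$ in dimension two or three, every $\kappa<1/4$ is allowed. We do not expect this exponent, or the bound on $\e_N$, to be optimal.
\item Part (ii) needs no convergence of the initial energies when $\rho_0\le C(1+|x|)^{-d}$. In this respect it goes beyond the modulated energy method even for smooth limits.
\item If $\alpha<1$, no particle is flat. The proof then also works for $\theta=0$ and any $\e_N\to0$.
\item We do not prove that the limit in (i) is unique or absolutely continuous. We also do not settle the case of exactly zero noise, $\alpha\ge1$, well-prepared data and a rough limit.
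\end{enumerate}

Section \ref{sec:est} contains the virial and instability estimates, and deduces from them a bound on the energy at small scales. Both theorems are proved in Section \ref{sec:proof}.

\section{Small-scale energy estimates}\label{sec:est}

We assume \eqref{as1} and \eqref{as2}. We take $A\ge10$ so large that each of the finitely many bounds $N^{O(1)}$ below is at most $\theta^{-1/100}$.

We first remove the noise from the equation. Define $G$ by $\e\dot G+G=\sqrt{2\theta}\,B$ and $G(0)=0$. Then $Y:=X-G$ solves
\begin{equation}\label{eq:Y}
\e\ddot Y+\dot Y=-\nabla H(Y+G)
\end{equation}
with the same initial data as $X$. Since $G$ is an average of past values of $\sqrt{2\theta}B$, Doob's inequality gives
\[
\mathbb P(\mg^c)\le CN^2\theta^{1/2},\qquad\text{where }\ \mg:=\Big\{\sup_{t\le N+1}|G(t)|\le\theta^{1/4}\Big\}.
\]

\begin{lemma}[Energy estimate]\label{lem:en}
On $\mg$ the solution exists on $[0,N+1]$. Set $R:=\e\ddot Y+\dot Y+\nabla H(Y)$ and $\mathcal H:=\frac\e2|\dot Y|^2+H(Y)$. Then, for $0\le s\le t\le N+1$,
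\[
\mathcal H(t)+\int_s^t|\dot Y|^2\le\mathcal H(s)+1,\qquad |R|\le\theta^{1/5},\qquad \min_ia_i(Y)\ge c_0\ell^2,\qquad |Y(t)|^2\le CN(1+t).
\]
\end{lemma}

\begin{proof}
As long as $\mathcal H\le\mathcal H(0)+2\le CN$, we have $a_i^{-\alpha}\le CN^2$. This is the lower bound on $a_i$. The derivatives of $H$ up to order three are then $N^{O(1)}$ within distance $\theta^{1/4}$ of $Y$, so $|R|\le\theta^{1/5}$. Now
\[
\dot{\mathcal H}=-|\dot Y|^2+R\cdot\dot Y\le-\tfrac12|\dot Y|^2+\tfrac12|R|^2 .
\]
Hence the bound on $\mathcal H$ persists, and $\int|\dot Y|^2\le CN$. It follows that $\int|R\cdot\dot Y|\le1$, and the remaining claims follow.
\end{proof}

Call $\nu\in\mathcal P$ \emph{admissible} if it has finite second moment and its projections $\nu_P$ onto the $k$-dimensional subspaces $P$ have uniformly bounded densities. A Gaussian is admissible. So is $\rho_0$, if $\rho_0\le C(1+|x|)^{-d}$. Define
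\[
E_{<r}(X):=\frac1{N^2}\sum_{0<|x_{ij}|\le r}|x_{ij}|^{-\alpha}.
\]
The rest of this section proves the following estimate.

\begin{proposition}\label{prop:main}
There are $\beta>\alpha$ and events $\mg_N\subset\mg$ with $\mathbb P(\mg_N^c)\le\theta^{1/5}$ such that the following holds. For every admissible $\nu$ and every $T>0$, we have on $\mg_N$
\[
\int_0^tE_{<r}(Y(s))\,ds\le Cr^{\beta-\alpha}\big(t+\dw^2(\rho_0,\nu)+o(1)\big),\qquad t\le T,\quad r\le1 .
\]
Here $o(1)\to0$ as $N\to\infty$, and $C$ is independent of $t$ and $r$.
\end{proposition}

The precise definition of flatness uses the matrices
\[
S_i:=\sum_{j\ne i}\frac{x_{ij}\otimes x_{ij}}{|x_{ij}|^{\alpha+4}},\qquad \tr S_i\ge a_i^{-\alpha-2}.
\]
We say that $i$ is \emph{flat}, and write $i\in\mf$, if $\lambda_k(S_i)<\tr S_i/(2d+4)$. If $k=1$, then $\mf$ is empty.

\subsection{Virial estimate}

Fix an admissible $\nu$. Let $dP$ be the invariant probability measure on $k$-dimensional subspaces, and define
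\[
\Psi_P(X):=\max\Big\{\sum_ix_i\cdot\int\xi\,d\nu_i(\xi):\ \nu_i\in\mathcal P,\ \frac1N\sum_i\nu_i=\nu_P\Big\},\qquad \Psi:=\int\Psi_P\,dP .
\]
These functions are convex, with Lipschitz constant at most $C\sqrt N$. By Kantorovich duality there are numbers $\psi_j$ such that, for every maximizer, $\nu_i$ is concentrated on $\{D_i=0\}$. Here
\[
D_j(\xi):=\max_l(x_l\cdot\xi-\psi_l)-(x_j\cdot\xi-\psi_j)\ge0 .
\]
Suppose that the points $x_i$ are distinct. For almost every $P$ their projections are also distinct. The sets $\{D_i=0\}$ then overlap only in $\nu_P$-null sets, so the maximizer is unique and $\nabla_i\Psi_P=\int\xi\,d\nu_i$. Thus $\Psi$ is differentiable, and by convexity $C^1$, on the set of configurations with distinct points.

Since $D_j-D_i=\psi_j-\psi_i+x_{ij}\cdot\xi$, we obtain
\begin{gather}
\Gamma^P_{ij}:=(\nabla_i\Psi_P-\nabla_j\Psi_P)\cdot x_{ij}=\int D_j\,d\nu_i+\int D_i\,d\nu_j\ge0,\label{Gam}\\
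|x_{ij}\cdot(\xi-\xi')|\le D_i(\xi)+D_i(\xi')+D_j(\xi)+D_j(\xi').\label{four}
\end{gather}
With $\Gamma_{ij}:=\int\Gamma^P_{ij}\,dP$, the virial is
\[
\mv(X):=-\frac1N\nabla\Psi\cdot\nabla H=\frac1{2N^2}\sum_{i\ne j}\frac{\Gamma_{ij}}{|x_{ij}|^{\alpha+2}}\ge0 .
\]

\begin{lemma}[Upper bound on the virial]\label{lem:up}
On $\mg$, for $t\le N+1$,
\[
\int_0^t\mv(Y)\,ds\le\frac12\dw^2(\mu_N(0),\nu)+Ct+C\sqrt\e+\frac CN .
\]
\end{lemma}

\begin{proof}
For smooth convex $\Psi$ we have $\frac d{dt}\big(\Psi(Y)+\e\nabla\Psi(Y)\cdot\dot Y\big)\ge\nabla\Psi\cdot(R-\nabla H)$. By mollification, the integrated inequality holds for our $\Psi$. Lemma \ref{lem:en} then gives
\[
N\int_0^t\mv\,ds\le\Psi(Y(t))-\Psi(X_0)+CN\sqrt\e+1 .
\]
Next, observe that
\[
\frac k{2d}\Big(\frac{|X|^2}N+\int|x|^2d\nu\Big)-\frac{\Psi(X)}N=\frac12\int\dw^2\big((\mu_X)_P,\nu_P\big)\,dP\in\Big[0,\frac12\dw^2(\mu_X,\nu)\Big].
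\]
It therefore remains to show that $|Y(t)|^2-|X_0|^2\le CN(t+\sqrt\e)+C$. This follows from Lemma \ref{lem:en} and the identity $\frac d{dt}\big(\frac12|Y|^2+\e Y\cdot\dot Y\big)=\e|\dot Y|^2+\alpha H+Y\cdot R$.
\end{proof}

Since $k>\alpha$, the range of $\beta$ in the next lemma is not empty.

\begin{lemma}[Lower bounds on the virial]\label{lem:low}
Let $\alpha<\beta\le k(\alpha+1)/(k+1)$. For every configuration of distinct points and every $r\le1$,
\begin{gather}
N^{-2-1/k}\sum_{i\notin\mf}a_i^{-\alpha-1}\le C\mv,\label{nonflat}\\
E_{<r}\le Cr^{\beta-\alpha}\Big(1+\mv+\frac1{N^2}\sum_{i\in\mf}a_i^{-\beta}\Big).\label{allscales}
\end{gather}
\end{lemma}

\begin{proof}
We use two elementary facts. First, for a matrix $\Sigma\ge0$, let $\lambda_P(\Sigma)$ be the minimum of $e\cdot\Sigma e$ over unit vectors $e\in P$. Since $\Sigma$ dominates $\lambda_k(\Sigma)$ times an orthogonal projection of rank $k$, we have $\int\lambda_P(\Sigma)\,dP\ge c\lambda_k(\Sigma)$. Second, for a set $I$ of $n$ indices, the probability measure $\nu_I=\frac1n\sum_{i\in I}\nu_i$ has density at most $CN/n$ on $P$. Hence
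\[
\iint|\xi-\xi'|\,d\nu_I\,d\nu_I\ge c(n/N)^{1/k}.
\]

\emph{Step 1: one particle.} Integrate \eqref{four} against $\nu_i\otimes\nu_i$. By \eqref{Gam}, the right side is at most $2\Gamma^P_{ij}$. For $\xi,\xi'\in P$ we also have
\[
\sum_{j\neq i}\frac{|x_{ij}\cdot(\xi-\xi')|}{|x_{ij}|^{\alpha+2}}\ge a_i\sum_{j\ne i}\frac{|x_{ij}\cdot(\xi-\xi')|^2}{|x_{ij}|^{\alpha+4}|\xi-\xi'|}\ge a_i\lambda_P(S_i)|\xi-\xi'| .
\]
Thus $\sum_j\Gamma_{ij}|x_{ij}|^{-\alpha-2}\ge cN^{-1/k}a_i\lambda_k(S_i)$, which proves \eqref{nonflat}.

\emph{Step 2: one cube.} Let $I$ index the $n$ points in a cube $Q$ of side $r$. Put $\Sigma_Q=n^{-2}\sum_{i,j\in I}x_{ij}\otimes x_{ij}$, which is twice their covariance matrix. Average \eqref{four} over $i,j\in I$ and integrate against $\nu_I\otimes\nu_I$. The right side becomes $2n^{-2}\sum_{i,j\in I}\Gamma^P_{ij}$. The left side is at least $cr^{-1}\lambda_P(\Sigma_Q)(n/N)^{1/k}$. With $m_Q=n/N$, we obtain
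\begin{equation}\label{cube}
\frac1{N^2}\sum_{i\ne j\in I}\frac{\Gamma_{ij}}{|x_{ij}|^{\alpha+2}}\ge c\,m_Q^{2+1/k}\,r^{-\alpha-3}\lambda_k(\Sigma_Q).
\end{equation}

\emph{Step 3: induction on scales.} For a cubic grid of mesh $r\le1$, consider $r^{-\beta}\sum m_Q^2$, where the sum is over cubes containing at least two points. Let $\Theta$ be the supremum of this quantity over all such grids. It is finite, because the sum is empty for small $r$.

Fix a large integer $p$ and subdivide each cube into subcubes of side $r/p$. The $(\sqrt d\,r/p)$-neighborhood of a $(k-1)$-plane meets at most $J=C(d)p^{k-1}$ subcubes of a given cube. We distinguish three kinds of cubes.

(a) Suppose that $\lambda_k(\Sigma_Q)\ge(r/p)^2$. The inequality $y\le1+y^{1+1/k}$, applied to $y=m_Qr^{-\beta}$, gives
\[
r^{-\beta}m_Q^2\le m_Q+m_Q^{2+1/k}r^{-\alpha-1}.
\]
By \eqref{cube}, these cubes contribute at most $1+Cp^2\mv$.

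(b) Suppose that $\lambda_k(\Sigma_Q)<(r/p)^2$ and $n\ge4J$. By Chebyshev's inequality, half of the points of $Q$ lie within $\sqrt d\,r/p$ of a $(k-1)$-plane. So at least $n/4$ points lie in at most $J$ subcubes $Q'$, each containing two or more points. By Cauchy--Schwarz,
\[
r^{-\beta}m_Q^2\le16Jp^{-\beta}\,(r/p)^{-\beta}\sum m_{Q'}^2 .
\]
Since $\beta>k-1$, we can fix $p$ so that $16Jp^{-\beta}\le1/2$. These cubes then contribute at most $\Theta/2$.

(c) In the remaining cubes, $2\le n<4J$ and every point has $a_i\le\sqrt d\,r$. They contribute at most $CN^{-2}\sum_ia_i^{-\beta}$. Moreover $N^{-1}a_i^{-\beta}\le1+N^{-1-1/k}a_i^{-\alpha-1}$, so by \eqref{nonflat} the non-flat particles contribute at most $C(1+\mv)$.

Adding the three contributions and absorbing $\Theta/2$, we find $\Theta\le C(1+\mv+N^{-2}\sum_{i\in\mf}a_i^{-\beta})$. Two points at distance at most $r\le1/(2d)$ share a cube of a randomly translated grid of mesh $2dr$ with probability at least $1/2$. Hence, for every $r\le1$, the number of pairs at distance at most $r$ is bounded by $CN^2r^\beta(1+\Theta)$. Summing over dyadic distances gives \eqref{allscales}.
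\end{proof}

\subsection{Instability estimate}

In this subsection $\alpha\ge1$. If at most $N$ points are $r$-separated, then the $j$-th closest to a given point $x$ among them is at distance at least $crj^{1/d}$. Since $\alpha+2\ge d$, the sum over the other points satisfies
\begin{equation}\label{sep}
\sum_j|x-x_j|^{-\alpha-2}\le Cr^{-\alpha-2}\log N .
\end{equation}
For $r\ge c_0\ell^2$, let $n(r)$ be the number of flat particles with $r\le a_i<2r$, and set $\omega(r):=N^{-1}r^{-\alpha-2}$.

\begin{lemma}[Unstable directions]\label{lem:uns}
There is a subspace $\mathcal U\subset\R^{Nd}$, depending measurably on $X$, such that $\dim\mathcal U\ge c\,n(r)/\log N$ and
\[
U\cdot\nabla^2H(X)U\le-5\gamma|U|^2\qquad\text{for all }U\in\mathcal U .
\]
Here $\gamma=c_1\omega(r)$ for a constant $c_1>0$, and $\e\gamma\le1$.
\end{lemma}

\begin{proof}
The diagonal blocks of the Hessian are $\nabla_i^2H=N^{-1}\big((\alpha+2)S_i-(\tr S_i)\,\mathrm{Id}\big)$. So each particle counted by $n(r)$ has a unit vector $e_i$ with
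\[
e_i\cdot\nabla_i^2H\,e_i\le-\frac{\tr S_i}{2N}\le-2^{-\alpha-3}\omega(r).
\]
These particles are $r$-separated. Choose among them a maximal $\Lambda r$-separated subset, where $\Lambda^{\alpha+2}=C'\log N$. It has at least $c\,n(r)/\log N$ elements. Let $\mathcal U$ be spanned by the displacements of the chosen particles in their directions $e_i$. By \eqref{sep}, the off-diagonal blocks among them have row sums at most $C\omega(r)/C'$. For large $C'$ this is at most half of the diagonal gain.

Finally, $\omega(r)\le CN^{1+4/\alpha}$. By \eqref{as1}, we get $\e\gamma\le1$ after decreasing $c_1$.
\end{proof}

From now on, $a_j$, $S_j$, $\mf$ and $n(r)=n(r,t)$ are evaluated at $Y(t)$. We introduce the stiffness $\omega_j$ of particle $j$, a bound $w_j$ for its rate of change, and a rate of motion $m_j$:
\[
\omega_j:=\frac{\tr S_j}N,\qquad w_j:=\frac1N\sum_{i\ne j}\frac{|\dot y_i|+|\dot y_j|}{|y_{ij}|^{\alpha+3}},\qquad m_j:=\frac{w_j}{\omega_j}+\frac{|\dot y_j|+|\dot a_j|}{a_j}.
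\]
Note that $|\dot\omega_j|\le(\alpha+2)m_j\omega_j$. Particle $j$ will be sampled at the rate
\[
h_j:=\eta^{-1}m_j+\eta\,\omega_j,\qquad\text{where }\ \eta:=\ell N^{\delta/2}\le N^{-\delta/2}.
\]

\begin{lemma}[Total sampling rate]\label{lem:rate}
For almost every time,
\[
\sum_j\omega_j\le\frac{C\log N}N\sum_ja_j^{-\alpha-2},\qquad \sum_jm_j\le C\sum_j\frac{|\dot y_j|}{a_j}.
\]
\end{lemma}

\begin{proof}
For fixed $i$, the points $y_j$ with $a_j\ge a_i$ are $a_i$-separated. So the first bound follows from \eqref{sep} and the symmetry of the sum over pairs.

For the second, $|\dot a_j|\le|\dot y_j|+|\dot y_i|$, where $i$ is a nearest neighbor of $j$; in particular $a_i\le a_j$. Each point is a nearest neighbor of at most $C(d)$ others. This controls $\sum_j|\dot a_j|/a_j$.

In $w_j/\omega_j$, the terms containing $|\dot y_j|$ add up to at most $|\dot y_j|/a_j$. For the other terms, fix $i$ and a shell $\{j:r\le|y_{ij}|<2r\}$ containing $n$ points. Each of these points has $\tr S_j\ge n(4r)^{-\alpha-2}$. So the shell contributes at most $C/r$ to $\sum_j|y_{ij}|^{-\alpha-3}/\tr S_j$. Summing over $r=a_i,2a_i,4a_i,\dots$ gives $C/a_i$.
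\end{proof}

The next lemma is the key step, and the only place where the lower bound on $\theta$ serves to create an effect.

\begin{lemma}[Unstable directions are bounded by samples]\label{lem:key}
Fix $t_0\in[0,N]$ and $r\ge c_0\ell^2$ with $\omega(r)\ge\ell^{-1}$. Let $\gamma=c_1\omega(r)$ and $\tau:=4L/\gamma$. Then the probability that $\mg$ holds and the inequality
\begin{equation}\label{key}
n(r,t_0)\le C\log N\int_{t_0}^{t_0+\tau}\sum_jh_j\,dt
\end{equation}
fails is at most $\theta^{1/2}$. The constant is independent of $t_0$ and $r$.
\end{lemma}

\begin{proof}
By \eqref{as1}, $\theta<\tau\le1$ and $\gamma\ge1$. Let $\mathcal U$ be the subspace given by Lemma \ref{lem:uns} for $Y(t_0)$, with $\mathcal U=\{0\}$ if the solution does not exist up to $t_0$. It depends only on $B|_{[0,t_0]}$.

\emph{Step 1: isolating part of the noise.} Choose a smooth $g$ with values in $[0,1]$, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+\theta$. We may arrange that $f:=\e\ddot g+\dot g$ satisfies $\|f\|_{L^2}\le C\theta^{-3/2}$. Put
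\[
\zeta:=\frac1{\|f\|_{L^2}}\int f\,dB,\qquad B^\perp:=B-\frac{\e\dot g+g}{\|f\|_{L^2}}\,\zeta .
\]
Then $\zeta$ is a standard Gaussian vector independent of $B^\perp$, and $B^\perp=B$ on $[0,t_0]$. Moreover $G=G^\perp+\sigma g\zeta$, where $G^\perp$ depends only on $B^\perp$ and $\sigma=\sqrt{2\theta}/\|f\|_{L^2}\ge c\theta^2$.

Condition on $B^\perp$ and on the component of $\zeta$ orthogonal to $\mathcal U$. The remaining randomness is a standard Gaussian vector in $\mathcal U$.

\emph{Step 2: the code of a trajectory.} Fix a small constant $c_2\le1/100$ and consider a trajectory in $\mg$. By Lemma \ref{lem:en}, $h_j\le N^{O(1)}(1+|\dot Y|)$. So the integral of $h_j$ over any interval of length $\theta$ is at most $c_2/2$.

For each $j$, cut $[t_0,t_0+\tau]$ greedily at points of $t_0+\theta\mathbb N$ into intervals $I$ with $\int_Ih_j\le c_2$. All but the last have $\int_Ih_j\ge c_2/2$. The \emph{code} of the trajectory is the list of triples $(j,t,[x_j(t)])$, where $t$ runs over the interior cut points of particle $j$ and $[\,\cdot\,]$ denotes rounding to $\theta^4\mathbb Z^d$. Its length is at most
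\begin{equation}\label{len}
\frac2{c_2}\int_{t_0}^{t_0+\tau}\sum_jh_j\,dt .
\end{equation}
Each triple takes at most $N^{O(1)}\theta^{-4d-1}$ values. Hence there are at most $\theta^{-(4d+2)D}$ codes of length at most $D$.

On each interval $I$ of particle $j$, we have $\int_Im_j\le c_2\eta$ and $\int_I\omega_j\le c_2/\eta$. If $c_2$ is small, then $a_j$ and $\omega_j$ vary by at most a factor $2$ on $I$. Therefore
\begin{equation}\label{cell}
\int_I|\dot y_j|\le2c_2\min_Ia_j,\qquad |I|\int_Iw_j\le|I|\max_I\omega_j\int_Im_j\le2c_2^2 .
\end{equation}

\emph{Step 3: the code determines the noise.} Let $\zeta,\zeta'$, with $\zeta-\zeta'\in\mathcal U$, give two trajectories in $\mg$ with the same code. Primes will refer to the second one. We claim that
\begin{equation}\label{diam}
|\zeta-\zeta'|\le\theta .
\end{equation}

The two trajectories have the same intervals $I$. At the left endpoint of each, $|y_j-y_j'|\le C\theta^{1/4}$. By \eqref{cell}, $|y_j-y_j'|\le3c_2(a_j+a_j')$ throughout the window. Hence, on the segment from $Y'(t)$ to $Y(t)$, the distance between any two particles stays comparable to both $|y_{ij}|$ and $|y'_{ij}|$.

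Let $M(t)$ be the average of $\nabla^2H$ over this segment. Differentiating the pair potentials once more gives, for all $W\in\R^{Nd}$,
\begin{equation}\label{Mdot}
|W\cdot\dot MW|\le C_1\sum_j(w_j+w_j')|W_j|^2,
\end{equation}
with $C_1=C_1(\alpha,d)$. Let $\widetilde M(t)$ be the average of $\nabla^2H$ over the segment from $X'(t)$ to $X(t)$. Then $\|M\|,\|\widetilde M\|\le N^{O(1)}$ and $\|M-\widetilde M\|\le\theta^{1/5}$.

Set $U:=\sigma(\zeta-\zeta')\in\mathcal U$ and $Z:=Y-Y'+U$. Then $X-X'=Z-(1-g)U$, and \eqref{eq:Y} gives
\[
\e\ddot Z+\dot Z+MZ=F:=(M-\widetilde M)Z+(1-g)\widetilde MU .
\]
The two trajectories agree up to time $t_0$. So $Z(t_0)=U$, $\e\dot Z(t_0)=0$ and $M(t_0)=\nabla^2H(Y(t_0))$.

Now put $W:=e^{-\gamma(t-t_0)}Z$ and $\widetilde F:=e^{-\gamma(t-t_0)}F$, so that
\[
\e\ddot W+(1+2\e\gamma)\dot W+(M+\gamma+\e\gamma^2)W=\widetilde F .
\]
Multiply by $2\dot W$ and use the symmetry of $M$. With $\mathcal E:=\e|\dot W|^2+W\cdot(M+\gamma+\e\gamma^2)W$, we get
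\[
\dot{\mathcal E}+|\dot W|^2\le W\cdot\dot MW+|\widetilde F|^2 .
\]
Lemma \ref{lem:uns} gives $\mathcal E(t_0)\le(\gamma+2\e\gamma^2-5\gamma)|U|^2\le-2\gamma|U|^2$. At the other end, $e^{-\gamma\tau}=\theta^4$ and $|Z|\le N^{O(1)}$, so $\mathcal E(t_0+\tau)\ge-N^{O(1)}\theta^8$. Integrating over the window,
\begin{equation}\label{carl}
2\gamma|U|^2+\int|\dot W|^2\le N^{O(1)}\theta^8+\int W\cdot\dot MW+\int|\widetilde F|^2 .
\end{equation}

To bound the middle term, let $I$ be an interval of particle $j$, with right endpoint $t_I$. If $t_I$ is an interior cut point, then $g(t_I)=1$, and equality of the codes gives $|W_j(t_I)|\le\sqrt d\,\theta^4$. If $t_I=t_0+\tau$, then $|W_j(t_I)|\le N^{O(1)}\theta^4$. In both cases,
\[
\max_I|W_j|^2\le N^{O(1)}\theta^8+2|I|\int_I|\dot W_j|^2 .
\]
We combine this with \eqref{Mdot}, \eqref{cell} and the bound $\sum_j\int(w_j+w_j')\le N^{O(1)}$. If $8C_1c_2^2\le1/2$, the result is
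\[
\int W\cdot\dot MW\le\frac12\int|\dot W|^2+N^{O(1)}\theta^8 .
\]
For the last term of \eqref{carl}, we use $\int|W|^2\le2|U|^2+2\int|\dot W|^2$ to get
\[
\int|\widetilde F|^2\le2\theta^{2/5}\int|W|^2+N^{O(1)}\theta|U|^2\le|U|^2+\frac12\int|\dot W|^2 .
\]
So \eqref{carl} yields $|U|\le N^{O(1)}\theta^4$. Since $\sigma\ge c\theta^2$, this proves \eqref{diam}.

\emph{Step 4: counting.} Let $q=\dim\mathcal U$. If $q=0$, then $n(r,t_0)=0$ and there is nothing to prove, so assume $q\ge1$. By \eqref{diam}, the conditional probability that $\mg$ holds with a prescribed code is at most $\theta^q$. The conditional probability that $\mg$ holds with a code of length at most $q/(8d+4)$ is therefore at most
\[
\theta^{-q/2}\theta^q\le\theta^{1/2}.
\]
If the code is longer, then \eqref{len} and Lemma \ref{lem:uns} give \eqref{key}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

If $\alpha<1$, then $\mf$ is empty, and Lemmas \ref{lem:up} and \ref{lem:low} give the result with $\mg_N=\mg$. Let $\alpha\ge1$. By the same two lemmas, it suffices to find $\mg_N$, and $\beta>\alpha$ close to $\alpha$, such that on $\mg_N$
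\begin{equation}\label{goal}
\int_0^T\frac1{N^2}\sum_{i\in\mf}a_i^{-\beta}\,dt=o(1).
\end{equation}

There are $O(\log N)$ scales $r=2^pc_0\ell^2$, $p\ge0$, with $\omega(r)\ge\ell^{-1}$. Call $t_0\in[0,N]$ \emph{exceptional} if \eqref{key} fails at one of them. Let $\mg_N$ be the event that $\mg$ holds and the exceptional times have measure at most $\theta^{1/4}$. By Lemma \ref{lem:key}, Fubini's theorem and Markov's inequality, $\mathbb P(\mg_N^c)\le\theta^{1/5}$. We work on $\mg_N$ and set
\[
\langle f\rangle:=\frac1N\int_0^Ne^{-t}\sum_if_i(t)\,dt,\qquad b_i:=\frac\ell{a_i},\qquad \mj:=\langle\mathbf 1_\mf\,b^{\alpha+2}\rangle .
\]
By Lemma \ref{lem:en}, $b_i\le C/\ell$, so $\mj$ is finite. Note that $N^{-1}a_i^{-\alpha-2}=\ell^{-2}b_i^{\alpha+2}$.

Multiply \eqref{key} by $N^{-1}\ell^2\omega(r)e^{-t_0}$, integrate in $t_0$, and sum over the scales. Since $\tau\omega(r)\le CL$ and $\tau\le1$, we find
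\begin{equation}\label{J1}
\mj\le CL(\log N)^2\ell^2\langle h\rangle+C\ell .
\end{equation}
The term $C\ell$ covers the flat particles at larger scales, which have $b_i^{\alpha+2}\le C\ell$. It also covers the exceptional times and the interval $[N,N+1]$, which contribute $N^{O(1)}(\theta^{1/4}+e^{-N})$.

Next we bound $\langle h\rangle$. Applying \eqref{nonflat} and Lemma \ref{lem:up} with a Gaussian $\nu$ gives
\[
\langle\mathbf 1_{\mf^c}\,b^{\alpha+1}\rangle\le C\ell^{\alpha+1}N^{1+1/k}=CN^{-\delta}.
\]
Since $b_i\le C/\ell$ and $\alpha\ge1$, it follows that
\[
\langle b^{\alpha+2}\rangle\le\mj+C\ell^{-1}N^{-\delta},\qquad \langle b^2\rangle\le C(1+\mj).
\]
We now use Lemma \ref{lem:rate}, Cauchy--Schwarz and the bound $\langle|\dot y|^2\rangle\le C$. By the choice of $\eta$,
\[
\ell^2\langle h\rangle\le C\frac\ell\eta(1+\mj)^{1/2}+C\eta\log N\,\big(\mj+\ell^{-1}N^{-\delta}\big)\le CN^{-\delta/2}\log N\,(1+\mj).
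\]
Insert this into \eqref{J1}. Since $L\le N^\kappa$ with $\kappa<\delta/2$, the term $\mj$ on the right can be absorbed. We get $\mj\le N^{-c}$ for some $c>0$.

Finally, by H\"older's inequality, the left side of \eqref{goal} is at most
\[
e^T\ell^{\alpha-\beta}\langle\mathbf 1_\mf\,b^\beta\rangle\le e^TN^{(\beta-\alpha)/\alpha}\mj^{\beta/(\alpha+2)} .
\]
This tends to zero if $\beta$ is close enough to $\alpha$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\subsection{General data}

By the Borel--Cantelli lemma, almost surely $\mg_N$ holds for all large $N$. We fix such an outcome. Since $|X-Y|\le\theta^{1/4}$ and $|H(X)-H(Y)|\le1$, we may replace $X$ by $Y$, and we now write $\mu_N=\mu_Y$.

\emph{Compactness.} Lemma \ref{lem:en} gives $\dw(\mu_N(t),\mu_N(s))\le C|t-s|^{1/2}$ and locally bounded second moments. By the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence converging to some $\rho$ in $C([0,T];\mathcal P)$ for all $T$.

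\emph{Convergence of the singular integrals.} The kernel $\min(|x-y|^{-\alpha},m)\mathbf 1_{|x-y|<r}$ is bounded and lower semicontinuous. Its integral against $\mu_N\otimes\mu_N$ is at most $E_{<r}(Y)+m/N$. Letting $N\to\infty$ and then $m\to\infty$, we deduce from Proposition \ref{prop:main} that
\begin{equation}\label{limsmall}
\int_0^t\iint_{|x-y|<r}\frac{d\rho_s\,d\rho_s}{|x-y|^\alpha}\,ds\le Cr^{\beta-\alpha}\big(t+\dw^2(\rho_0,\nu)\big).
\end{equation}
The same truncation shows that $E(\rho_t)\le\liminf H(Y(t))/N$ for every $t$.

Away from the diagonal, the integrands of $E$ and $\mb(\cdot,\phi)$ are bounded and continuous. Near the diagonal they are controlled by Proposition \ref{prop:main} and \eqref{limsmall}. Hence, for every test field $\phi$,
\begin{equation}\label{conv}
\frac1NH(Y)\to E(\rho)\quad\text{and}\quad\mb(\mu_N,\phi)\to\mb(\rho,\phi)\qquad\text{in }L^1(0,T).
\end{equation}

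\emph{The equation.} Multiply the $i$-th component of $\e\ddot Y+\dot Y+\nabla H(Y)=R$ by $\phi(t,y_i)$. Sum over $i$ and integrate the inertial term by parts in time. By Lemma \ref{lem:en} and \eqref{conv},
\[
\int\frac1N\sum_i\phi(t,y_i)\cdot\dot y_i\,dt=\int\mb(\mu_N,\phi)\,dt+o(1)\longrightarrow\int\mb(\rho,\phi)\,dt .
\]
By Cauchy--Schwarz, the limit is at most $C\|\phi\|_{L^2(d\rho_tdt)}$. It is therefore represented by some $u\in L^2(d\rho_t\,dt)$. By duality,
\[
\int_s^t\!\int|u|^2\,d\rho\,dt'\le\liminf_{N\to\infty}\frac1N\int_s^t|\dot Y|^2 .
\]
Taking $\phi$ to be a gradient gives the continuity equation. Thus $(\rho,u)$ is a finite-energy solution.

\emph{The energy inequality.} The kinetic energy $\e|\dot Y|^2/N$ tends to zero in $L^1(0,T)$. By \eqref{conv}, along a further subsequence, $\mathcal H(s)/N\to E(\rho_s)$ for almost every $s$. For these $s$, Lemma \ref{lem:en} gives \eqref{EI}. The same argument applies at $s=0$ if $e_N\to E(\rho_0)$.

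Suppose instead that $\rho_0\le C(1+|x|)^{-d}$. Then we may take $\nu=\rho_0$ in \eqref{limsmall}. The part of the energy away from the diagonal is continuous in time, so
\[
\limsup_{t'\to0}\frac1{t'}\int_0^{t'}E(\rho_s)\,ds\le E(\rho_0)+Cr^{\beta-\alpha}\qquad\text{for every }r\le1 .
\]
Average \eqref{EI} over $s\in(0,t')$, then let $t'\to0$ and $r\to0$. This gives \eqref{EI} at $s=0$ and proves Theorem \ref{thm:main} (i).

\subsection{Regular limit}

It suffices to show that every limit $\rho$ equals $\bar\rho$ on $[0,T]$. We use the weak--strong argument of \cite{Due16,Ser20}. Put $\bar p=K\star\bar\rho\in C^1([0,T];C_b^2)$ and $\bar u=-\nabla\bar p$. After a cutoff at infinity, these are valid test functions. We have $\mb(\rho,\bar u)=\int\bar u\cdot u\,d\rho$ and $\mb(\bar\rho,\bar u)=\int|\bar u|^2d\bar\rho$. Expanding the quadratic form gives
\[
\mb(\rho-\bar\rho,\bar u)=\mb(\rho,\bar u)+\mb(\bar\rho,\bar u)-\int(|\bar u|^2-\partial_t\bar p)\,d\rho .
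\]
Write $E(\rho-\bar\rho)=E(\rho)-\int\bar p\,d\rho+E(\bar\rho)$. Using \eqref{EI} at $s=0$ and the two equations, we obtain
\[
E(\rho_t-\bar\rho_t)\le-\int_0^t\Big(\int|u-\bar u|^2\,d\rho+\mb(\rho-\bar\rho,\bar u)\Big)ds .
\]
For $d-2\le\alpha<d$ and Schwartz functions $f$, one has the commutator estimate
\[
|\mb(f,\bar u)|\le C\|\nabla\bar u\|_{L^\infty}E(f),
\]
see \cite[Proposition 3.1]{NRS}. Both integrands are dominated by a multiple of $K$. So truncation and mollification extend the estimate to signed measures with $E(|f|)<\infty$. Gr\"onwall's lemma now gives $E(\rho_t-\bar\rho_t)=0$, that is, $\rho=\bar\rho$. This proves Theorem \ref{thm:main} (ii).

\subsection{Failure for smaller noise}

We now prove Theorem \ref{thm:sharp}. Lemma \ref{lem:en} does not use the lower bound on $\theta$, so it still applies. Near the trajectory we have $\|\nabla^2H\|\le CN^{2+4/\alpha}$. By Gr\"onwall's lemma, on $\mg$ the solution stays within $C\theta^{1/5}\exp(CTN^{2+4/\alpha})$ of the noiseless one up to time $T$. This bound tends to zero faster than any power of $1/N$. We may therefore assume that $\theta=0$.

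\emph{The data.} Let $m=\lfloor\alpha\rfloor$, and identify $\R^{m+1}\subset\R^d$ with $\mathbb C\times\R^{m-1}$. For a large integer $n$, put $M=\lceil n^{\alpha-m}\rceil$ if $\alpha>m$, and $M=\lceil\log n\rceil$ if $\alpha=m$. In both cases $M\le n$. Place $N=Mn^m$ particles on $M$ sheets, at the points
\[
(z_1e^{2\pi il/M},z_2,\dots,z_m),\qquad z\in\big(n^{-1}\mathbb Z\cap[1,2)\big)^m,\quad 1\le l\le M .
\]
Their empirical measures converge to a bounded, compactly supported density on $\R^{m+1}$.

For any particle, its own sheet contributes at most $Cn^mM=CN$ to $\sum_j|x_{ij}|^{-\alpha}$. A sheet at angular distance $2\pi l/M$, with $1\le l\le M/2$, contributes at most
\[
Cn^m\int_{|z|\le C}(|z|+l/M)^{-\alpha}\,dz\le Cn^m(l/M)^{-b},
\]
for any fixed $b\in(\alpha-m,1)$. The sum over $l$ is at most $CN$. Hence \eqref{as2} holds, and limit points exist by Lemma \ref{lem:en}.

\emph{Persistence of small-scale energy.} The reflection in the $m$-dimensional subspace spanned by a sheet preserves the initial configuration and fixes the particles of that sheet. By uniqueness, these particles stay in that subspace for all time. By rotational symmetry and Lemma \ref{lem:en}, for each $t\le1$ at least half of the particles of each sheet lie in a fixed ball.

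Cover the $m$-dimensional section of this ball by $Cs^{-m}$ sets of diameter at most $s$. By Cauchy--Schwarz, for $C_2/n\le s\le1$, each sheet has at least $cn^{2m}s^m$ pairs in the ball at distance at most $s$. So, for fixed $r\le1$ and large $n$, the pairs in the ball contribute to $E_{<r}$ at least
\[
\frac{cMn^{2m}}{N^2}\int_{C_2/n}^rs^{m-\alpha-1}\,ds\ge c_3>0,
\]
where $c_3$ is independent of $r$.

\emph{Conclusion.} Let $\varphi(x)=\sqrt{1+|x|^2}$. The integrand of $\mb(\cdot,\nabla\varphi)$ is nonnegative, and it is at least $c|x-y|^{-\alpha}$ on the ball. We pass to the limit in
\[
\int\varphi\,d\mu_N(1)-\int\varphi\,d\mu_N(0)=\int_0^1\mb(\mu_N,\nabla\varphi)\,dt,
\]
treating the pairs at distance at most $r$ separately, and then let $r\to0$. Every limit point satisfies
\[
\int\varphi\,d\rho_1-\int\varphi\,d\rho_0\ge\int_0^1\mb(\rho_t,\nabla\varphi)\,dt+c .
\]
For a finite-energy solution, cutting off $\varphi$ at infinity shows that the left side equals the integral on the right. Hence no limit point is a finite-energy solution. \qed

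\end{document}
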